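\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\G}{{\bf\Gamma}}
\newcommand{\Sig}{{\bf\Sigma}^0}
\newcommand{\Pii}{{\bf\Pi}^0}
\newcommand{\pot}{\operatorname{pot}}

\begin{document}

\title{Optimal Polish topologies for word and tree automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carton, Finkel and Lecomte proved that the B\"uchi topology is Polish. We give an explicit complete metric for it, and we prove that it is optimal among Polish topologies: if some refinement of the topologies of the coordinates puts an $\omega$-regular relation in a given Wadge class, then the B\"uchi topology already does. Both results extend to infinite trees, with the topology generated by the weakly definable languages. This answers their two questions, and gives the $\mathbb{G}_0$ and Glimm--Effros dichotomies with $\omega$-regular witnesses.
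\end{abstract}

\maketitle

\section{Introduction}

Automata on infinite objects give rise to natural topologies, and one can ask how much of descriptive set theory survives when the definable sets are replaced by the regular ones. Let $\Sigma$ be a finite alphabet. We are concerned with two refinements of the Cantor topology:
\begin{itemize}
\item the \emph{B\"uchi topology} $\tau_B$ on the space $\Sigma^\N$ of infinite words, generated by the $\omega$-regular languages;
\item the \emph{weak topology} $\tau_W$ on the space $T_\Sigma^\omega$ of infinite labelled binary trees, generated by the languages definable in weak monadic second-order logic (WMSO).
\end{itemize}

Schwarz and Staiger \cite{SS} showed that $\tau_B$ is metrizable. The main theorem of Carton, Finkel and Lecomte \cite{CFL} states that $\tau_B$, like three other topologies on words, is Polish and zero-dimensional. They also show that neither the B\"uchi nor the Muller tree automata generate a Polish topology on trees. Their paper ends with two questions. Is there a natural complete metric for $\tau_B$? If an $\omega$-regular relation is a countable union of Borel rectangles, must it be open for $\tau_B\times\tau_B$? We strengthen their theorem in two steps, which answer these questions.

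The \emph{acceptance time} $h_\A(x)$ of a word $x$ in a B\"uchi automaton $\A$ is the least $n$ such that some accepting run on $x$ is in a final state at time $n$. It is $\infty$ if $x$ is rejected. For $x\neq y$, put
\[
\delta_B(x,y)=2^{-n},\qquad n=\min\{|\A| : h_\A(x)\neq h_\A(y)\},
\]
where $|\A|$ is the number of states. This modifies the metric of \cite{HSS}, which only records acceptance and is not complete \cite{CFL}.

\begin{thm}\label{metric}
The map $\delta_B$ is a complete ultrametric compatible with $\tau_B$, and its balls are $\omega$-regular. On trees, $\tau_W$ is Polish and zero-dimensional, with a similar explicit complete ultrametric.
\end{thm}

Our main result compares these topologies with all other Polish topologies. Let $X=X_1\times\cdots\times X_d$ be a product of spaces of words, or a product of spaces of trees. Let $\tau_1$ be the product of the B\"uchi topologies in the first case, and of the weak topologies in the second. A set $S\subseteq X$ is \emph{potentially} in a class $\G$, written $S\in\pot(\G)$, if there are zero-dimensional Polish topologies $\sigma_i$ on $X_i$, finer than the Cantor topologies, such that $S$ is in $\G$ for $\sigma_1\times\cdots\times\sigma_d$. For instance, the potentially open sets are the countable unions of Borel rectangles. The notion is not trivial for automata: the diagonal of $2^\N$ is not potentially open, and eventual equality $\mathbb{E}_0$ is not potentially $\Pii_2$ \cite{HKL}.

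\begin{thm}\label{main}
Let $X$ and $\tau_1$ be as above, with $d\geq1$ arbitrary.
\begin{enumerate}
\item Let $\G$ be a non self-dual Borel Wadge class, and let $A_0,A_1\subseteq X$ be accepted by B\"uchi automata. If a $\pot(\G)$ set separates $A_0$ from $A_1$, then so does a set which is in $\G$ for $\tau_1$.
\item Let $L\subseteq X$ be $\omega$-regular (for words) or WMSO-definable (for trees). For all Polish topologies $\sigma_i$ finer than the Cantor topologies, there is a continuous map
\[
f:(X,\tau_1)\to(X,\sigma_1\times\cdots\times\sigma_d)\quad\text{with}\quad f^{-1}(L)=L .
\]
Hence, for every Borel Wadge class $\G$, the set $L$ is potentially in $\G$ if and only if it is in $\G$ for $\tau_1$.
\end{enumerate}
\end{thm}

Thus one Polish topology minimizes the Wadge degree of all $\omega$-regular relations at once. It is the coarsest topology that does so (Section~\ref{cons}). The second question of \cite{CFL} is the case of the open sets, for words and $d=2$.

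The closest earlier results belong to effective descriptive set theory. Louveau \cite{Lou1,Lou2}, for Borel classes, and Lecomte \cite{Lec}, for Wadge classes, proved the analogue of (1) for $\Sigma^1_1$ sets, effectively coded classes, and the topology generated by the $\Delta^1_1$ sets. That topology is much finer than $\tau_B$ and $\tau_W$. We follow their use of a hierarchy of topologies, and Lemma~\ref{category} is Louveau's category argument. What has to be replaced is the closure of the class $\Sigma^1_1$ under the required operations. We use instead a class of sets with a compactness property (Lemmas~\ref{compact} and~\ref{closure}), and a well-quasi-order argument adapted from the generalized Myhill--Nerode theorem of Ehrenfeucht, Haussler and Rozenberg \cite{EHR} (Lemma~\ref{wqo}).

\section{Background}

\subsection{Theoretical computer science}

To treat words and trees together, fix $b\in\{1,2\}$. A \emph{node} is a finite word over $\{0,\dots,b-1\}$, and $\lambda$ is the root. A \emph{tree} over a finite alphabet $\Sigma$ is a map from the nodes to $\Sigma$, and $X_\Sigma$ is the set of these trees. So $X_\Sigma=\Sigma^\N$ if $b=1$, and $X_\Sigma=T_\Sigma^\omega$ if $b=2$. We identify $X_\Sigma\times X_{\Sigma'}$ with $X_{\Sigma\times\Sigma'}$. The subtree of $t$ at the node $u$ is $t_u$. For $a\in\Sigma$ and a tuple $\vec S=(S_j)_{j<b}$ of sets of trees, put
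\[
a(\vec S)=\{t : t(\lambda)=a\text{ and }t_j\in S_j\text{ for all }j<b\}.
\]

A \emph{B\"uchi automaton} $\A$ has a finite set $Q$ of states, an initial state, a set of final states, and transitions in $Q\times\Sigma\times Q^b$. A run is accepting if every branch carries infinitely many final states. We write $L(\A,q)$ for the set of trees accepted from the state $q$. A language is \emph{B\"uchi} if such an automaton accepts it. It is \emph{weak} if it is definable in WMSO, where the quantifiers range over nodes and finite sets of nodes. The weak languages form a countable Boolean algebra of Borel sets. We say that $S$ \emph{separates} $A_0$ from $A_1$ if $A_0\subseteq S$ and $S\cap A_1=\emptyset$.

\begin{thm}[see \cite{PP,Rab} and {\cite[Theorem 2.4]{HMN}}]\label{rabin}\leavevmode
\begin{enumerate}
\item The B\"uchi languages are closed under finite unions and intersections, and under images and preimages by projections.
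\item (Rabin) A language is weak if and only if it and its complement are B\"uchi. Two disjoint B\"uchi languages are separated by a weak language.
\item If $b=1$, then the B\"uchi, the weak and the $\omega$-regular languages coincide.
\end{enumerate}
\end{thm}

A \emph{context} $c$ is a tree in which one subtree, possibly the whole tree, is replaced by a hole. Filling the hole with $t$ gives $c[t]$. The \emph{quotients} of $S$ are the sets $c^{-1}S=\{t:c[t]\in S\}$. As in \cite{Sta}, we call $S$ \emph{finite-state} if it has finitely many quotients. Such a set need not be regular.

A \emph{system} is a finite family $\Sy$ of sets of trees such that each member of $\Sy$ is a union of sets $a(\vec S)$ with $\vec S\in\Sy^b$. By induction on $n$, systems have the following \emph{replacement property}. If $t\in S\in\Sy$, then there are sets $S_u\in\Sy$ with $t_u\in S_u$, for $|u|=n$, such that replacing each $t_u$ by any member of $S_u$ gives a tree in $S$.

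\begin{lem}\label{system}
Every member of a system is finite-state. Conversely, if $S$ is finite-state, then the intersections of quotients of $S$ (including the whole space) form a system containing $S$. B\"uchi languages are finite-state, and quotients of weak languages are weak.
\end{lem}

\begin{proof}
By the replacement property, a quotient of a member of $\Sy$ is a union of members of $\Sy$. This gives the first claim.

The family $\mathcal C$ of intersections of quotients of $S$ is finite and closed under quotients. Let $t\in C\in\mathcal C$, and let $C_j$ be the least member of $\mathcal C$ containing $t_j$. Replacing the subtrees $t_j$ one at a time, we get $t\in t(\lambda)(\vec C)\subseteq C$. So $\mathcal C$ is a system.

The sets $L(\A,q)$ form a system, so the quotients of a B\"uchi language are unions of such sets and are B\"uchi. Quotients commute with complements, so Theorem~\ref{rabin} gives the last claim.
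\end{proof}

\subsection{Descriptive set theory}

Our general reference is \cite{Kec}. A \emph{Borel Wadge class} $\G$ consists of all continuous preimages, in zero-dimensional Polish spaces, of a fixed Borel subset of such a space. The class of complements is $\check\G$, and $\G$ is \emph{self-dual} if $\G=\check\G$. A self-dual class is the intersection of the two non self-dual classes that immediately follow it in the Wadge hierarchy \cite[21.E]{Kec}. We write $\G(\sigma)$ for the sets which are in $\G$ for the topology $\sigma$.

\begin{defi}\label{descr}
The \emph{described classes} and their \emph{levels} are generated by three rules.
\begin{enumerate}
\item The class $\{\emptyset\}$ is described, with level $\omega_1$.
\item If $\G$ is described, then so is $\check\G$, with the same level.
\item Let $1\leq\xi<\omega_1$, and let $\G_0,\G_1,\dots$ be described with levels at least $\xi$. Then the class of all sets
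\begin{equation}\label{form}
\Big(S_0\setminus\bigcup_{m\geq1}C_m\Big)\cup\bigcup_{m\geq1}(S_m\cap C_m)
\end{equation}
is described with level $\xi$. Here $S_0\in\G_0$, the sets $S_1,S_2,\dots$ are in $\bigcup_{p\geq1}\G_p$, and the $C_m$ are pairwise disjoint $\Sig_\xi$ sets.
\end{enumerate}
\end{defi}

Described classes are closed under continuous preimages.

\begin{thm}[Louveau--Saint Raymond \cite{LSR}; see {\cite[5.1.1--5.1.3]{Lec}}]\label{lsr}
Every non self-dual Borel Wadge class is described.
\end{thm}

A quasi-order is a \emph{well-quasi-order} (wqo) if every infinite sequence has an infinite increasing subsequence. In particular, every nonempty subset of a wqo has a minimal element.

\begin{thm}[van Engelen--Miller--Steel {\cite[Theorem 3.2]{EMS}}]\label{ems}
Let $P$ be finite. For Borel maps $\chi,\chi'$ from nonempty zero-dimensional Polish spaces to $P$, put $\chi\leq\chi'$ if $\chi=\chi'\circ f$ for some continuous $f$. This relation is a wqo.
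\end{thm}

Both theorems are usually stated for $\N^\N$. They transfer to the form above because every nonempty zero-dimensional Polish space is homeomorphic to a retract of $\N^\N$ \cite[2.8, 7.8]{Kec}.

We also use three standard facts. A Polish refinement of a Polish topology has the same Borel sets. Countably many Borel sets can be made clopen in a zero-dimensional Polish refinement. In a zero-dimensional Polish space, any sequence of $\Sig_\xi$ sets can be shrunk to a sequence of pairwise disjoint $\Sig_\xi$ sets with the same union \cite[15.4, 13.5, 22.16]{Kec}.

\section{Proof of Theorem~\ref{metric}}

\subsection{The B\"uchi topology}

Distinct words are distinguished by some $h_\A$, so $\delta_B$ is an ultrametric. Each level set of $h_\A$ is $\omega$-regular, and there are finitely many automata of each size. Hence the balls are $\omega$-regular. The language of $\A$ contains the closed ball of radius $2^{-|\A|-1}$ around each of its points. So $\delta_B$ induces $\tau_B$.

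Let $(x_m)$ be a Cauchy sequence. For each $\A$, the sequence $(h_\A(x_m))_m$ is eventually constant. So every $\omega$-regular language contains either almost all the $x_m$ or finitely many of them. In particular, $(x_m)$ converges to some $x$ in the Cantor topology. We show that if $\A$ accepts almost all the $x_m$, then $\A$ accepts $x$. Applied to complements, this shows that $x_m\to x$ in $\tau_B$.

Call a finite run $r=(q_0,\dots,q_n)$ of $\A$ on $x|n$ \emph{good} if, for almost all $m$, the word $x_m$ begins with $x|n$ and $r$ extends to an accepting run on $x_m$. This is an $\omega$-regular condition on $x_m$, so it suffices that it holds for infinitely many $m$. The run of length $0$ is good.

Let $r$ be good. Form an automaton $\A'$ by adding to $\A$ a path of $n+1$ new non-final states labelled by $x|n$. The first of these states is the initial state, and the last has the outgoing transitions of $q_n$. The accepting runs of $\A'$ correspond to those of $\A$ that extend $r$. Hence $h_{\A'}(x_m)$ is eventually equal to an integer $n'>n$. Thus, for all large $m$, the run $r$ extends to an accepting run on $x_m$ which is in a final state at time $n'$. Infinitely many of these runs agree up to time $n'$. So $r$ has a good proper extension ending in a final state. Iterating gives an accepting run on $x$. \qed

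\subsection{The weak topology}

The argument here is a variant of the usual one for the topologies of fragments of infinitary logic (see \cite{Gao}). Let $\varphi(Z)$ be a WMSO formula with one free set variable. Let $h_\varphi(t)$ be the least $n$ such that $t\models\varphi(Z)$ for some set $Z$ of nodes of length less than $n$, or $\infty$ if there is none. For $s\neq t$, put $\delta_W(s,t)=2^{-n}$, where $n$ is the least length of a formula $\varphi$ with $h_\varphi(s)\neq h_\varphi(t)$.

Up to renaming variables, there are finitely many formulas of each length. The level sets of $h_\varphi$ are weak, and every weak language has the form $\{h_\varphi<\infty\}$. So $\delta_W$ is an ultrametric inducing $\tau_W$. This topology has a countable basis of clopen sets.

Let $(t^m)$ be a Cauchy sequence. Finite sets of nodes are definable, so every formula with finite sets as parameters has an eventually constant truth value along $(t^m)$. Let $t$ be the Cantor limit of $(t^m)$. We prove by induction on $\psi$, for all values of the parameters, that $t\models\psi$ if and only if $t^m\models\psi$ for almost all $m$.

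The atomic and Boolean cases are clear, and nodes can be treated as singletons. Consider $\exists Z\,\varphi(Z)$. If it holds in $t$, apply the induction hypothesis to a witness. If it holds in almost all the $t^m$, then $h_\varphi(t^m)$ is eventually a fixed integer. So a single finite set $Z$ is a witness in infinitely many $t^m$, hence in almost all of them, hence in $t$. Therefore $t^m\to t$ in $\tau_W$. \qed

\section{Proof of Theorem~\ref{main}}

We first build an auxiliary topology, which plays the role of the Gandy--Harrington topology. We then show that its basic sets are stable under the closure operations needed to analyse a described class. The theorem follows by induction on the description.

\subsection{An auxiliary topology}

A \emph{tail language} is a weak language $E$ such that a tree $t$ is in $E$ if and only if $t_j\in E$ for all $j<b$. Tail languages are closed under finite intersections and under preimages by projections. If $M$ is weak, then
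\[
M^\infty=\{t : t_u\in M\text{ for all but finitely many nodes }u\}
\]
is a tail language.

\begin{lem}\label{compact}
Let $U$ be a B\"uchi language and $E_1\supseteq E_2\supseteq\cdots$ tail languages. If $U$ meets every $E_k$, then $U$ meets $\bigcap_kE_k$.
\end{lem}

\begin{proof}
Call a set \emph{large} if it meets every $E_k$. Let $\A_0,\A_1,\A_2,\dots$ accept $U,E_1,E_2,\dots$. We build a tree $t$ and runs $\rho_i$ of $\A_i$ on $t$. After stage $m$, the tree $t$ is defined on the nodes of length less than some $n_m$, the runs $\rho_0,\dots,\rho_m$ are defined on the nodes of length at most $n_m$, and
\begin{equation}\label{inv}
\bigcap_{i\leq m}L(\A_i,\rho_i(u))\ \text{ is large whenever }|u|=n_m .
\end{equation}
We start with $n_0=0$.

For the next stage, choose $k>m$ such that each of the finitely many sets $\bigcap_{i\leq m+1}L(\A_i,q_i)$ is either large or disjoint from $E_k$. Complete $t$ to a tree $t'$ by placing, at each node $u$ of length $n_m$, a member of $E_k$ that lies in the set \eqref{inv}. Then $t'$ and all its subtrees are in $E_k$. The runs $\rho_0,\dots,\rho_m$ extend to accepting runs on $t'$. As $E_k\subseteq E_{m+1}$, there is also an accepting run $\rho_{m+1}$ of $\A_{m+1}$ on $t'$.

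By K\"onig's lemma, there is $n_{m+1}>n_m$ such that each of these runs has, on every branch, a final state at a depth in $(n_m,n_{m+1}]$. Cut $t'$ and the runs at depth $n_{m+1}$. The choice of $k$ preserves \eqref{inv}. In the limit, all the runs are accepting.
\end{proof}

\begin{defi}
A set $V\subseteq X_\Sigma$ is in $\F$ if
\[
V=\pi\Big[U\cap\bigcap_kE_k\Big],
\]
where $\pi:X_{\Sigma\times\Sigma'}\to X_\Sigma$ is a projection, $U$ is B\"uchi, and $(E_k)$ is a decreasing sequence of tail languages. The B\"uchi languages $V^{(k)}=\pi[U\cap E_k]\supseteq V$ are the \emph{approximations} of this presentation.
\end{defi}

\begin{lem}\label{classF}
The class $\F$ contains the B\"uchi languages. It is closed under finite intersections and under images and preimages by projections, and its members are finite-state. If $V,W\in\F$ are disjoint, then $V^{(k)}\cap W^{(k)}=\emptyset$ for some $k$. Hence a weak language separates $V$ from $W$.
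\end{lem}

\begin{proof}
The statements about B\"uchi languages and projections are immediate. To present $V\cap W$, use the product of the two auxiliary alphabets. The resulting approximations are $V^{(k)}\cap W^{(k)}$, so the last two claims follow from Lemma~\ref{compact} and Theorem~\ref{rabin}. Finally, if $\A$ accepts $U$, then the tail property shows that the sets $\pi[L(\A,q)\cap\bigcap_kE_k]$ form a system containing $V$.
\end{proof}

So $\F$ is a basis for a topology $\gamma$ on each space $X_\Sigma$. This topology refines the Cantor topology, and the projections are $\gamma$-continuous and $\gamma$-open. \emph{All category notions below refer to $\gamma$.} For $V\in\F$, we say that $S$ is \emph{meager in} $V$ if $V\cap S$ is meager, and \emph{comeager in} $V$ if $V\setminus S$ is meager. Borel sets have the Baire property for $\gamma$. So a Borel set which is not meager in $V$ is comeager in some nonempty $W\subseteq V$ with $W\in\F$.

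The next proof follows the strong Choquet strategy used in \cite{CFL}.

\begin{lem}\label{baire}
No nonempty set in $\F$ is meager.
\end{lem}

\begin{proof}
For each $V\in\F$, fix a presentation and automata $\A_0,\A_1,\dots$ for $U,E_1,\dots$. A \emph{witness} for $t\in V$ is a sequence $(t,s,\rho_0,\rho_1,\dots)$, where $\rho_i$ is an accepting run of $\A_i$ on $(t,s)$. A \emph{fragment of rank $m$} is the restriction of $(t,s,\rho_0,\dots,\rho_m)$ to the nodes of length at most $n$. Here $n\geq m$ must be large enough for each of these runs to have at least $m$ final states on every branch of the fragment. By K\"onig's lemma, every large $n$ will do. The set $V(f)$ of trees having a witness that extends a fragment $f$ is in $\F$, since it is obtained by replacing $U$ with a smaller B\"uchi language.

Let $V_0\in\F$ be nonempty, and let $O_0,O_1,\dots$ be dense open sets. At stage $m$ we have nonempty sets $V_0,\dots,V_m\in\F$, and fragments $f_i$ for $V_i$ with $V_m\subseteq V_i(f_i)$ for $i<m$. Pick $t\in V_m$. For each $i\leq m$, pick a witness for $t\in V_i$, extending $f_i$ if $i<m$. Let the new $f_i$ be a fragment of rank $m$ of this witness, extending the old one if there is one. Then choose a nonempty $V_{m+1}\in\F$ inside $O_m\cap\bigcap_{i\leq m}V_i(f_i)$.

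In the limit, the fragments define a single tree, together with a witness for its membership in each $V_i$. This tree is in $V_0\cap\bigcap_mO_m$.
\end{proof}

\subsection{A hierarchy of topologies}

From now on $X=X_1\times\cdots\times X_d=X_\Sigma$, where $\Sigma$ is the product alphabet, and $\pi_i:X\to X_i$ are the projections. We define families $\B_\eta$ and topologies $\tau_\xi$ on $X$, for countable ordinals $\eta\geq0$ and $\xi\geq1$:
\begin{itemize}
\item $\B_0$ is the family of products of weak languages;
\item $\tau_\xi$ is the topology with basis $\bigcup_{\eta<\xi}\B_\eta$, whose members we call \emph{$\xi$-basic};
\item for $\eta\geq1$, $\B_\eta$ is the family of weak $\tau_\eta$-closed subsets of $X$.
\end{itemize}
This agrees with the earlier meaning of $\tau_1$. The families $\B_\eta$ are countable, increase with $\eta$, contain $X$, and are closed under finite intersections. By induction, every $\tau_\xi$-open set is in $\Sig_\xi(\tau_1)$.

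\begin{lem}\label{homeo}
Each member of $\B_\eta$ belongs to a system contained in $\B_\eta$. For $\xi\geq1$, the map $t\mapsto(t(\lambda),(t_j)_{j<b})$ is a homeomorphism from $(X,\tau_\xi)$ onto $\Sigma\times(X,\tau_\xi)^b$.
\end{lem}

\begin{proof}
We show by induction that $\B_\eta$ is closed under quotients and under the operations $\vec R\mapsto a(\vec R)$. By Lemma~\ref{system}, this gives the first claim for $\B_\eta$.

For $\eta=0$, both operations act coordinatewise on products. Suppose that the assertion holds for all $\eta<\xi$. The displayed bijection is continuous for $\tau_\xi$, because $a(\vec R)$ is open when the $R_j$ are $\xi$-basic. It is open, because each $\xi$-basic set is a union of such sets. Consequently, both operations preserve $\tau_\xi$-closed sets. They also preserve weak languages, so they preserve $\B_\xi$.
\end{proof}

\begin{lem}\label{closure}
Let $\xi\geq1$, let $W\subseteq X$ be finite-state, and let $\overline W$ be its $\tau_\xi$-closure. Then $\overline W\in\F$. If $V\in\F$ is disjoint from $\overline W$, then a member of $\B_\xi$ separates $\overline W$ from $V$.
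\end{lem}

\begin{proof}
Let $\Sy$ be a system containing $W$. We use $\Sy$ as an alphabet. Let $U$ be the weak language of all $(t,\rho)\in X\times X_\Sy$ such that
\[
\rho(\lambda)=W\quad\text{and}\quad t(u)\big((\rho(uj))_{j<b}\big)\subseteq\rho(u)\ \text{ for every node }u .
\]
Enumerate the $\xi$-basic sets as $R_1,R_2,\dots$. For $S\in\Sy$, let $F_k(S)$ be the complement of the union of those sets among $R_1,\dots,R_k$ which miss $S$. It is weak and $\tau_\xi$-closed, and it contains $\overline S$. The sets
\[
M_k=\{(t,\rho): t\in F_k(\rho(\lambda))\}
\]
are weak and decrease with $k$. We claim that
\begin{equation}\label{clos}
\overline W=\pi\Big[U\cap\bigcap_kM_k^\infty\Big].
\end{equation}

Each $S\in\Sy$ is a finite union of sets $a(\vec S)$ with $\vec S\in\Sy^b$. By Lemma~\ref{homeo}, $\overline S$ is the union of the corresponding sets $a((\overline{S_j})_{j<b})$. So for $t\in\overline W$ we can choose $\rho$, from the root downwards, such that $(t,\rho)\in U$ and $t_u\in\overline{\rho(u)}$ for all $u$. Then \emph{every} subtree of $(t,\rho)$ is in every $M_k$. This proves one inclusion.

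Conversely, let $(t,\rho)\in U\cap\bigcap_kM_k^\infty$, and let $R$ be a $\xi$-basic set containing $t$. By Lemma~\ref{homeo}, for some $k$ the set $R$ belongs to a system $\mathcal R\subseteq\{R_1,\dots,R_k\}$. Choose $n$ such that $t_u\in F_k(\rho(u))$ whenever $|u|=n$. The replacement property for $R$ gives sets $R^u\in\mathcal R$ containing $t_u$, for $|u|=n$. Since $R^u$ meets $F_k(\rho(u))$, it meets $\rho(u)$. Replace each $t_u$ by a member of $R^u\cap\rho(u)$. The new tree is in $R$, and it is in $W$ by the definition of $U$. This proves \eqref{clos}, so $\overline W\in\F$.

Let $N_k$ be the set of $t$ for which there is $\rho$ such that $(t,\rho)\in U$ and every subtree of $(t,\rho)$ is in $M_k$. We have seen that $\overline W\subseteq N_k$, and clearly $N_k\subseteq\pi[U\cap M_k^\infty]$. By K\"onig's lemma, $t\in N_k$ if and only if every finite prefix-closed set of nodes carries a partial labelling $\rho$ satisfying the same local conditions. This is expressible in WMSO. For each finite set of nodes, the condition on $t$ is $\tau_\xi$-closed by Lemma~\ref{homeo}. So $N_k\in\B_\xi$. Finally, if $V\in\F$ misses $\overline W$, then by Lemma~\ref{classF} it misses some approximation $\pi[U\cap M_k^\infty]$, and hence it misses $N_k$.
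\end{proof}

For $W\subseteq X$ in $\F$, put $H_0(W)=\prod_i\pi_i[W]$. For $\eta\geq1$, let $H_\eta(W)$ be the $\tau_\eta$-closure of $W$. All these sets are in $\F$ and contain $W$. A \emph{$\xi$-set} is a finite intersection of sets $H_\eta(W)$ with $\eta<\xi$ and $W\in\F$. Every $\xi$-basic set is a $\xi$-set. The next lemma says that $\xi$-sets behave like $\tau_\xi$-open sets with respect to $\F$.

\begin{lem}\label{sep}
If a $\xi$-set $C$ is disjoint from $V\in\F$, then it is disjoint from $H_\xi(V)$.
\end{lem}

\begin{proof}
We first check that if $H_\eta(W)$ misses $V\in\F$, then a member of $\B_\eta$ separates $H_\eta(W)$ from $V$. For $\eta\geq1$ this is Lemma~\ref{closure}. For $\eta=0$, write $H_0(W)=\prod_iW_i$. The set $W_1$ misses $\pi_1[V\cap(X_1\times W_2\times\cdots\times W_d)]$, which is in $\F$. By Lemma~\ref{classF}, we can enlarge $W_1$ to a weak language while keeping the product disjoint from $V$. Do the same with $W_2,\dots,W_d$ in turn.

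Now let $C=C_1\cap\cdots\cap C_n$, where $C_j=H_{\eta_j}(W^j)$ and $\eta_j<\xi$. As $C_1$ misses $C_2\cap\cdots\cap C_n\cap V\in\F$, we can enlarge $C_1$ to a $\xi$-basic set while keeping the intersection disjoint from $V$. Do the same with $C_2,\dots,C_n$ in turn. We get a $\tau_\xi$-open superset of $C$ which misses $V$, and hence misses $H_\xi(V)$.
\end{proof}

By convention, the $\pot(\Pii_0)$ sets are the products of Borel sets. Then for $\xi\geq1$, every $\pot(\Sig_\xi)$ set is a countable union of sets in $\bigcup_{\eta<\xi}\pot(\Pii_\eta)$.

\begin{lem}\label{category}
Let $\xi\geq0$ and $W\in\F$. If $S\in\pot(\Pii_\xi)$ is comeager in $W$, then it is comeager in $H_\xi(W)$.
\end{lem}

\begin{proof}
Let $\xi=0$ and $S=\prod_iS_i$. As $\pi_i$ is $\gamma$-continuous and $\gamma$-open, preimages of meager sets are meager. Suppose that $S_i$ is not comeager in $\pi_i[W]$. Then it is meager in a nonempty $V\subseteq\pi_i[W]$ with $V\in\F$. So $S$ is both meager and comeager in the nonempty set $W\cap\pi_i^{-1}(V)$, contradicting Lemma~\ref{baire}. Thus each $S_i$ is comeager in $\pi_i[W]$, and $S$ is comeager in $H_0(W)$.

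Let $\xi\geq1$, and suppose that $S$ is not comeager in $H_\xi(W)$. Then there are $\eta<\xi$, a set $S'\in\pot(\Pii_\eta)$ disjoint from $S$, and a nonempty $V\subseteq H_\xi(W)$ in $\F$, such that $S'$ is comeager in $V$. By induction, $S'$ is comeager in $H_\eta(V)$. So $H_\eta(V)$ misses $W$, by Lemma~\ref{baire}. By Lemma~\ref{sep} it misses $H_\xi(W)$, which contradicts the choice of $V$.
\end{proof}

\subsection{A well-quasi-order}

Rule (3) of Definition~\ref{descr} involves infinitely many classes, so it will lead to a countable intersection of $\tau_\xi$-closed sets. The following lemma will keep this intersection in $\F$.

\begin{lem}\label{wqo}
Let $A_0,A_1\subseteq X$ be finite-state Borel sets, let $\xi\geq1$, and let ${\bf\Lambda}$ be a class closed under continuous preimages. Call $O\subseteq X$ \emph{simple} if a set in ${\bf\Lambda}(\tau_1)$ separates $A_0\cap O$ from $A_1\cap O$. Then the set $K$ of points with no simple $\tau_\xi$-open neighbourhood is finite-state.
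\end{lem}

\begin{proof}
The \emph{colour} $\chi(t)$ of a tree $t$ is the set of those quotients of $A_0$ and of $A_1$ which contain $t$. The set $P$ of colours is finite, and $\chi$ is Borel. The colour of $t$ determines whether $t$ is in $A_0$ and whether it is in $A_1$. The colour of $c[t]$ depends only on $c$ and $\chi(t)$. So each context $c$ induces a map $P\to P$, which we call its colour $\chi(c)$.

Let $c$ have its hole at depth $n$. Consider the contexts with the same hole and the same labels on the path leading to it. They are determined by the subtrees hanging off this path, so they form a space $Y_c=X^{n(b-1)}$, on which $\chi$ is Borel. We still write $\tau_1$ and $\tau_\xi$ for the product topologies on $Y_c$. By Lemma~\ref{homeo}, for each of these two topologies, $(e,s)\mapsto e[s]$ is a homeomorphism from $Y_c\times X$ onto a clopen subset of $X$.

Let $Y,Y'$ be both equal to $X$, or both spaces of contexts. For Borel sets $O\subseteq Y$ and $O'\subseteq Y'$, write $O\leq O'$ if some $\tau_1$-continuous map $Y\to Y'$ sends $O$ into $O'$ and preserves the colours of the points of $O$. The spaces $(Y,\tau_1)$ are zero-dimensional and Polish by Theorem~\ref{metric}. Apply Theorem~\ref{ems} to the maps equal to $\chi$ on $O$ and to a new colour elsewhere. This shows that $\leq$ is a wqo in both cases.

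For a tree or a context $y$, choose a $\leq$-minimal $\tau_\xi$-open neighbourhood $O_y$ of $y$. If $O$ is any $\tau_\xi$-open neighbourhood of $y$, then $O\cap O_y\leq O_y$, so minimality gives $O_y\leq O\cap O_y\leq O$. Put $y\preceq y'$ if $O_y\leq O_{y'}$. This is a wqo on trees and a wqo on contexts. We claim that
\begin{equation}\label{mono}
c\preceq c',\quad t\preceq t',\quad c[t]\in K\quad\Longrightarrow\quad c'[t']\in K .
\end{equation}

Suppose that $c'[t']$ has a simple neighbourhood, with separator $S\in{\bf\Lambda}(\tau_1)$. We may assume that it has the form $O'[O'']$, where $O'$ and $O''$ are $\tau_\xi$-open neighbourhoods of $c'$ and $t'$. Let $g:Y_c\to Y_{c'}$ and $f:X\to X$ witness $O_c\leq O'$ and $O_t\leq O''$. Put $h(e[s])=g(e)[f(s)]$ for $(e,s)\in Y_c\times X$, and let $h$ be constant on the rest of $X$. The map $h$ is $\tau_1$-continuous. It sends $O_c[O_t]$ into $O'[O'']$ and preserves colours there. So $h^{-1}(S)$ shows that $O_c[O_t]$ is simple, and $c[t]\notin K$. This proves \eqref{mono}.

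By \eqref{mono}, each quotient $c^{-1}K$ is upward closed and increases with $c$. If there were infinitely many quotients, we could find $c_0\preceq c_1\preceq\cdots$ with $c_0^{-1}K\subsetneq c_1^{-1}K\subsetneq\cdots$. Pick $t^n\in c_{n+1}^{-1}K\setminus c_n^{-1}K$. There are $n<m$ with $t^n\preceq t^m$. Then $t^m\in c_{n+1}^{-1}K\subseteq c_m^{-1}K$, a contradiction.
\end{proof}

\subsection{The induction on Wadge classes}

\begin{prop}\label{induction}
Let $\G$ be a described class, and let $A_0,A_1\subseteq X$ be disjoint Borel sets in $\F$. There is $D\in\F$ such that the following hold for every countable $\xi\geq1$ not exceeding the level of $\G$.
\begin{enumerate}
\item[(a)] If a $\xi$-basic set $R$ misses $D$, then a set in $\G(\tau_1)$ separates $A_0\cap R$ from $A_1\cap R$.
\item[(b)] If $C$ is a $\xi$-set, and some $S\in\pot(\G)$ is comeager in $A_0\cap C$ and meager in $A_1\cap C$, then $C$ misses $D$.
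\end{enumerate}
\end{prop}

\begin{proof}
We argue by induction on the description. For $\G=\{\emptyset\}$, take $D=A_0$; then (a) is trivial and (b) follows from Lemma~\ref{baire}. For a dual class, exchange $A_0$ and $A_1$.

Let $\G$ be obtained from $\G_0,\G_1,\dots$ by rule (3). The families of $\xi$-basic sets and of $\xi$-sets increase with $\xi$, so it suffices to treat the case where $\xi$ is the level of $\G$. For $p\geq1$, let $D_p$ be given by the induction hypothesis for $\G_p$ and $(A_0,A_1)$. Put
\[
K=\bigcap_{p\geq1}H_\xi(D_p).
\]
By Theorem~\ref{metric}, $\G_p(\tau_1)\subseteq\pot(\G_p)$. So (a) and (b) for $\G_p$ show that a $\xi$-basic set $R$ misses $D_p$ if and only if a set in $\G_p(\tau_1)$ separates $A_0\cap R$ from $A_1\cap R$. Hence $K$ is the set considered in Lemma~\ref{wqo} for ${\bf\Lambda}=\bigcup_{p\geq1}\G_p$, and it is finite-state. It is also $\tau_\xi$-closed, so it is Borel, and it is in $\F$ by Lemma~\ref{closure}. Let $D$ be given by the induction hypothesis for $\G_0$ and $(A_0\cap K,A_1\cap K)$.

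(a) Let $R$ be $\xi$-basic and disjoint from $D$. Some $S_0\in\G_0(\tau_1)$ separates $A_0\cap K\cap R$ from $A_1\cap K\cap R$. The complement of $K$ is the union of a sequence $(R_m)_{m\geq1}$ of $\xi$-basic sets such that some $S_m\in{\bf\Lambda}(\tau_1)$ separates $A_0\cap R_m$ from $A_1\cap R_m$. Shrink the $R_m$ to pairwise disjoint sets $C_m\in\Sig_\xi(\tau_1)$ with the same union. The set \eqref{form} is then in $\G(\tau_1)$ and separates $A_0\cap R$ from $A_1\cap R$.

(b) Write $S$ in the form \eqref{form}, with respect to a product of zero-dimensional Polish refinements. We claim that each $C_m$ is meager in $K\cap C$.

Otherwise there are $\eta<\xi$, a $\pot(\Pii_\eta)$ subset of $C_m$, and a nonempty $W\subseteq K\cap C$ in $\F$ in which this subset is comeager. By Lemma~\ref{category}, $C_m$ is comeager in the $\xi$-set $C'=C\cap H_\eta(W)$. The sets $S$ and $S_m$ agree on $C_m$. So $S_m$ is comeager in $A_0\cap C'$ and meager in $A_1\cap C'$. Choose $p\geq1$ with $S_m\in\pot(\G_p)$. By (b) for $\G_p$, the set $C'$ misses $D_p$. By Lemma~\ref{sep}, it misses $H_\xi(D_p)$, and hence it misses $K$. This is impossible, as $W\subseteq C'\cap K$.

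The claim shows that $S$ and $S_0$ agree on a set comeager in $K\cap C$. So $S_0$ is comeager in $A_0\cap K\cap C$ and meager in $A_1\cap K\cap C$. By (b) for $\G_0$, the set $C$ misses $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Let $S\in\pot(\G)$ separate $A_0$ from $A_1$. Choose $\eta\geq1$ such that $S$ and its complement are in $\pot(\Pii_\eta)$. The sets $A_i'=H_\eta(A_i)$ are Borel and in $\F$. By Lemma~\ref{category}, $S$ is comeager in $A_0'$ and meager in $A_1'$. So these two sets are disjoint, by Lemma~\ref{baire}.

By Theorem~\ref{lsr}, Proposition~\ref{induction} applies to $\G$ and $(A_0',A_1')$. Take $\xi=1$ and $C=R=X$. Part (b) gives $D=\emptyset$. Part (a) then gives a set in $\G(\tau_1)$ separating $A_0'$ from $A_1'$, and hence $A_0$ from $A_1$.

(2) After a further refinement, we may assume that the $\sigma_i$ are zero-dimensional. Let $\G$ be the Wadge class generated by $L$ in $(X,\prod_i\sigma_i)$. The existence of $f$ means exactly that $L\in\G(\tau_1)$. If $\G$ is not self-dual, apply (1) to $L$ and its complement. Otherwise $\G=\G'\cap\check\G'$ for a non self-dual class $\G'$, and we apply (1) to both $\G'$ and $\check\G'$. The final equivalence follows, its converse direction being given by Theorem~\ref{metric}.
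\end{proof}

\section{Consequences}\label{cons}

\subsection{Minimality}

No strictly coarser topology satisfies Theorem~\ref{main}(2). Indeed, suppose that a topology $\tau'$ on $\Sigma^\N$ satisfies it for $d=1$. Taking $\sigma_1=\tau_B$, we see that every $\omega$-regular language is $\tau'$-clopen, so $\tau'\supseteq\tau_B$. The same argument applies to $\tau_W$.

\subsection{Rectangles and dichotomies}

The case $\G=\Sig_1$ answers the second question of \cite{CFL}.

\begin{cor}\label{rect}
An $\omega$-regular relation is a countable union of Borel rectangles if and only if it is a union of products of $\omega$-regular languages. The same holds for weak relations on trees, with products of weak languages.
\end{cor}

That question was motivated by the $\mathbb{G}_0$-dichotomy of Kechris, Solecki and Todorcevic \cite{KST}. It provides a graph $\mathbb{G}_0$ on $2^\N$ such that every analytic graph $G$ on a Polish space satisfies exactly one of two conditions: countably many Borel $G$-independent sets cover the space, or there is a continuous homomorphism from $\mathbb{G}_0$ to $G$.

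\begin{cor}
Let $G$ be a graph on $\Sigma^\N$ (respectively $T_\Sigma^\omega$) accepted by a B\"uchi automaton. Exactly one of the following holds:
\begin{enumerate}
\item the space is covered by $G$-independent $\omega$-regular (respectively weak) languages;
\item there is a homomorphism from $\mathbb{G}_0$ to $G$, continuous for the Cantor topologies.
\end{enumerate}
\end{cor}

\begin{proof}
There are countably many weak languages, so (1) excludes (2). If (2) fails, let $(B_n)$ be a cover by Borel independent sets. The potentially open set $\bigcup_nB_n\times B_n$ separates the diagonal from $G$. By Theorem~\ref{main}(1), each point $(x,x)$ lies in a product $R\times R'$ of weak languages which misses $G$. Then $R\cap R'$ is independent and contains $x$.
\end{proof}

The Glimm--Effros dichotomy of Harrington, Kechris and Louveau \cite{HKL} states that a Borel equivalence relation $E$ on a Polish space satisfies exactly one of two conditions: countably many $E$-invariant Borel sets separate its classes, or $\mathbb{E}_0$ embeds continuously into $E$.

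\begin{cor}
Let $E$ be an $\omega$-regular equivalence relation on $\Sigma^\N$. Exactly one of the following holds:
\begin{enumerate}
\item the $E$-invariant $\omega$-regular languages separate the classes of $E$;
\item $\mathbb{E}_0$ embeds into $E$, continuously for the Cantor topologies.
\end{enumerate}
\end{cor}

\begin{proof}
Again (1) excludes (2). If (2) fails, then the complement of $E$ is a countable union of Borel rectangles. Let $x,y$ be inequivalent. By Corollary~\ref{rect}, $(x,y)$ lies in a product $R\times R'$ of $\omega$-regular languages which misses $E$. The $E$-saturation of $R$ is $\omega$-regular and invariant, contains $x$, and does not contain $y$.
\end{proof}

\section{Concluding remarks}

For potential complexity, the B\"uchi and weak topologies do for automata what the topology of the $\Delta^1_1$ sets does in effective descriptive set theory. No effectivity assumption on the Wadge class is needed.

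On words, Theorem~\ref{main} covers all $\omega$-regular relations. On trees, the proof uses the B\"uchi acceptance condition in Lemmas~\ref{compact}--\ref{baire}, and we make no claim about separating regular relations that are not B\"uchi. The proof is also not effective: it gives no algorithm for computing the potential Wadge class of a relation from an automaton.

\end{document}
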